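\documentclass[onecolumn,aps,pre]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\done}{\hfill$\square$}

\begin{document}
\title{Stability of Signal Dynamics and Network Transfer Entropy over All Path Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Network transfer entropy is built on a model in which signals travel at random over a weighted network and merge when they meet. At each fixed path length, the law of the signal is known to depend continuously on the edge weights in the square root Jensen Shannon metric. We prove that it is a Lipschitz function of the logarithms of the weights, with one constant valid for all path lengths. On $N$ vertices, $k$ of which initially carry signal, the constant is $O(kN^4)$, although the process may have $N^k$ states. No assumption is made on mixing, connectivity, reversibility, periodicity or the size of the weights. We also construct networks that force the constant to be $\Omega(\sqrt{k}N^2)$, so its growth is polynomial. The upper bound carries over to network transfer entropy and to the synchronous voter model. It follows from a general principle: the time and place at which a Markov chain first meets an arbitrary moving target carry an amount of Fisher information that is bounded by a polynomial in the number of states.
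\end{abstract}
\maketitle

\section{Introduction}
The edge weights of a real network are estimated from data, and conclusions about its dynamics are useful only if they survive errors in those weights. Banerji, Severini and Teschendorff \cite{BST} adapted transfer entropy \cite{Schreiber} to weighted networks by means of a stochastic model of signal traffic, and proved a \emph{convergence principle} for this model. For a fixed initial signal and a fixed path length $n$, convergence of the normalised weights implies convergence of the law of the signal. The principle states no rate. Its proof amplifies an error in the weights by the factor $nN(\prod_x\deg x)^n$, where $N$ is the number of vertices, and so gives no control over long paths.

General perturbation theory for Markov chains does not fill this gap. The standard time-uniform bounds are proportional to a mixing time \cite{Mitrophanov,RS,RSQ}, which can be arbitrarily large at fixed $N$ and is infinite for a network with two absorbing vertices. O'Cinneide \cite{OC} bounded the effect of relative errors in terms of the number of states alone, but only for stationary distributions. Refinements appear in Refs.~\cite{SV,TVW}, and related limits on steady state response in Refs.~\cite{OH,FH}. At finite times, entrywise bounds for the matrix exponential contain a condition number that depends on the matrix \cite{XY}, and response inequalities such as those of Refs.~\cite{ZL,VVBS} use the Fisher information of the whole trajectory, which accumulates with time. There is also a second obstacle. The signal model is a system of coalescing random walks, with up to $N^k$ states when $k$ vertices carry signal, so even a bound linear in the number of states would be exponential in $k$. Stability results for the dual voter model \cite{AABP,AABR} concern noise applied to the random choices on a fixed graph, which is a different question from a change of weights.

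The aim of this paper is to overcome both obstacles. Let $L(N,k)$ be the best Lipschitz constant, over all networks and all path lengths, of the map from logarithmic edge weights to the law of the signal. We prove that
\begin{equation}\label{main}
10^{-5}\sqrt{k}\,N^{2}\;\le\; L(N,k)\;\le\; 10^{5}\,k\,N^{4}
\qquad(1\le k\le N),
\end{equation}
the lower bound holding for $N\ge20$. Section II makes this statement precise, and deduces a uniform convergence principle and a bound for network transfer entropy. Section III gives examples which show that relative errors are the right ones to consider and that polynomial growth is unavoidable. Section IV explains the general principle behind the upper bound. The proofs are in the appendices.

\section{Uniform Stability of Signal Dynamics}
We first recall the model of Ref.~\cite{BST}. A weighted network on $V=\{1,\dots,N\}$ is a non-negative matrix $W=(w_{xy})$, and its \emph{topology} is its zero pattern. A vertex without outgoing edges is given a self-edge. We write $\mathcal N_x=\{y:w_{xy}>0\}$ and $P(x,y)=w_{xy}/\sum_{y'}w_{xy'}$. At step $t$ each vertex $x$ chooses a destination $\varphi_t(x)$ with law $P(x,\cdot)$ and sends all of its signal there. The choices are independent over vertices and steps, and signals that arrive together are added. If $\vec X_0\in\mathbb R^N$ is the \emph{initial signal distribution} (ISD), the signal at vertex $i$ after $n$ steps is
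\begin{equation}\label{signal}
X_n^i=\sum_{x:\,\Phi_n(x)=i}X_0^x,\qquad \Phi_n=\varphi_n\circ\dots\circ\varphi_1 .
\end{equation}
The paths $t\mapsto\Phi_t(x)$ are coalescing random walks. We denote the law of $\vec X_n$ by $P_W[\vec X_n|\vec X_0]$.

Laws are compared by the Jensen Shannon Divergence
\begin{equation}
D_{JS}(p,p')=\frac12\sum_{\xi}\left(p(\xi)\log\frac{2p(\xi)}{p(\xi)+p'(\xi)}+p'(\xi)\log\frac{2p'(\xi)}{p(\xi)+p'(\xi)}\right),
\end{equation}
with natural logarithms. Its square root is a metric \cite{ES}, and it cannot increase when the same function is applied to both random variables. Two networks of the same topology are compared by the largest Hilbert projective distance between corresponding rows,
\begin{equation}
d(W,W')=\max_{x}\ \max_{y,y'\in\mathcal N_x}\ \log\frac{w'_{xy}\,w_{xy'}}{w_{xy}\,w'_{xy'}} .
\end{equation}
Normalising the rows does not change $d$. If every weight is multiplied by a factor between $e^{-\epsilon}$ and $e^{\epsilon}$, then $d\le2\epsilon$.

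We define $L(N,k)$ as the least constant for which
\begin{equation}\label{defL}
\sqrt{D_{JS}\big(P_W[\vec X_n|\vec X_0],P_{W'}[\vec X_n|\vec X_0]\big)}\le L(N,k)\,d(W,W')
\end{equation}
holds for all $W,W'$ on $N$ vertices with a common topology, all $n\ge1$, and all ISDs with at most $k$ non-zero entries. The bounds \eqref{main} are Theorems \ref{thm:upper} and \ref{thm:lower}, in Appendices D and E.

The first consequence strengthens the convergence principle without adding to its hypotheses. Let $P_m\to P$ be stochastic matrices of a common topology, let $p_{\min}$ be the least positive entry of $P$, and put $\epsilon_m=\max_{x,y}|P_m(x,y)-P(x,y)|/p_{\min}$. Once $\epsilon_m\le1/2$ we have $d(P,P_m)\le\log\frac{1+\epsilon_m}{1-\epsilon_m}\le3\epsilon_m$, and therefore
\begin{equation}\label{uniform}
\sup_{n}\ \sup_{\vec X_0}\ \sqrt{D_{JS}\big(P_{P_m}[\vec X_n|\vec X_0],P_{P}[\vec X_n|\vec X_0]\big)}\le3\cdot10^5N^5\epsilon_m .
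\end{equation}
Convergence is thus uniform in the path length and the ISD, and its rate is linear.

The second consequence concerns the network transfer entropy $\tau^n_{\vec X_0}(j\|i;W)$. This is the Jensen Shannon Divergence between the laws of $X_n^i$ on $W$ and on the network $W^{(j)}$ in which $j$ is made absorbing \cite{BST}. Since $d(W^{(j)},W'^{(j)})\le d(W,W')$, two applications of \eqref{defL} and the triangle inequality give
\begin{equation}\label{nte}
\Big|\sqrt{\tau^n_{\vec X_0}(j\|i;W)}-\sqrt{\tau^n_{\vec X_0}(j\|i;W')}\,\Big|\le2\cdot10^5\,kN^4\,d(W,W')
\end{equation}
for all $i$, $j$ and $n$. In particular, $O(\log(N/\epsilon))$ significant digits of each weight determine every network transfer entropy, at every path length, to within $\epsilon$.

\section{Examples}
Our first example has two vertices. Vertex 2 is absorbing, and vertex 1 passes its signal to vertex 2 with probability $p$ and otherwise keeps it. A unit signal placed at vertex 1 is still there after $n$ steps with probability $(1-p)^n$. Compare the parameters $p$ and $2p$ at $n=\lfloor1/p\rfloor$. As $p\to0$ the difference of the two matrices vanishes, while the two survival probabilities tend to $e^{-1}$ and $e^{-2}$. Hence $d$ cannot be replaced in \eqref{defL} by a matrix norm of the difference. Now compare $p>0$ with $p=0$. The divergence tends to $\log2$ as $n\to\infty$, however small $p$ is. A common topology, which is not needed at fixed $n$ \cite{BST}, therefore cannot be dropped from the uniform statement.

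Our second example amplifies errors. A signal circulates on a directed cycle of length $q$, where $q$ is proportional to $N$. Two side tracks run alongside the cycle, and a signal on a track falls back to the cycle with probability $1/2$ at each step. When it does reach the end of a track, it slips one position forwards or backwards relative to uniform rotation, according to the track. We multiply the forward weights of one track by $e^{\theta}$ and those of the other by $e^{-\theta}$. As in kinetic proofreading \cite{Hopfield}, the changes compound along each track, so each slip acquires a bias of order $q\theta$. The position on the cycle retains its memory for about $q^2$ slips. In that time the bias displaces the signal by about $q^3\theta$, against a random spread of order $q$. One signal therefore has sensitivity of order $q^2$.

Several signals can share this amplifier. We store them on a second cycle, release them so slowly that they pass through one at a time, and collect them on a third cycle that preserves their displacements. Their Fisher informations then add, which supplies the factor $\sqrt k$ in \eqref{main}. Appendix E gives the exact construction and calculation.

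\section{A General Framework}
The upper bound comes from a statement about one walker. Let $Y_0,Y_1,\dots$ be a Markov chain on $N$ states, let $B_1,\dots,B_n$ be any sets of states with $B_n=V$, and let $\sigma$ be the first time $t\ge1$ at which $Y_t\in B_t$. Theorem \ref{thm:target} in Appendix C implies that, when the logarithms of the transition probabilities change at rate at most one,
\begin{equation}\label{fisher}
\text{the Fisher information of }(\sigma,Y_\sigma)\text{ is at most }10^{10}N^8 .
\end{equation}
The target may change in any way from step to step, so the stopped process is not homogeneous in time, and the number of possible outcomes is not bounded in terms of $N$.

This generality is what allows us to avoid the $N^k$ states of the signal model. Consider one cluster of merged signals, and condition on the paths of all the others. The cluster is then a single walker, the other signals form a moving target, and the final state depends on the path of the cluster only through the time and place of its first hit. Oliveira used moving targets in this way to bound coalescence times \cite{Oliveira}. At most $2k-1$ clusters ever exist, which accounts for the factor $k$.

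To prove \eqref{fisher} we divide the law of the surviving walker by the stationary distribution. The resulting density evolves under the time-reversed chain, and the target acts only by removing pieces of it, of total mass one. A perturbation of the reversed chain has an effect only where the density differs between neighbouring vertices. Theorem \ref{thm:flux} in Appendix B shows that these differences, summed over all time, are $O(N^3)$ per unit mass. The main difficulty is that a nearly periodic chain can oscillate for an arbitrarily long time, and at several frequencies at once. We treat each frequency separately, by averaging over two time lags chosen from a Farey sequence.

We prove the upper bound for the random map $\Phi_n$ itself, so it applies to every function of that map. For instance, in the synchronous voter model each vertex $x$ adopts at step $t$ the opinion of $\varphi_t(x)$. The opinions at time $n$ are the initial ones composed with $\varphi_1\circ\dots\circ\varphi_n$, which has the law of $\Phi_n$. Their joint law therefore satisfies \eqref{defL} with constant $10^5N^5$.

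\section{Conclusion}
We have shown that relative errors in edge weights cannot accumulate indefinitely along paths. Their effect on the joint law of all the signals, and on network transfer entropy, is amplified by at most a polynomial in the size of the network, and some networks do amplify it polynomially. The exponents in \eqref{main} do not match. For unrestricted ISDs the growth lies between $N^{5/2}$ and $N^5$, and its exact order remains open. We have not optimised the numerical constants.

\appendix
\section{Introduction}
These appendices contain the proofs. Appendix B bounds the accumulated variation of a function evolving under a Markov chain. Appendix C uses that bound to prove the moving target principle, from which Appendix D derives the upper bound in \eqref{main}. Appendix E proves the lower bound. We assume $N\ge2$, since the case $N=1$ is trivial. We use four classical facts.

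\emph{Farey fractions} \cite{HW}. Consecutive reduced fractions $a_1/q_1<a_2/q_2$ in $[0,1]$ with denominators at most $Q$ satisfy $a_2q_1-a_1q_2=1$ and $q_1+q_2>Q$.

\emph{Hardy's inequality} \cite{Duren}. If $F(z)=\sum_{r\ge0}b_rz^r$ is analytic on the closed unit disc, then
\begin{equation}\label{hardy}
\sum_{r\ge0}\frac{|b_r|}{r+1}\le\frac12\int_0^{2\pi}|F(e^{\ii\alpha})|\,d\alpha .
\end{equation}

\emph{Bernstein's inequality for rational functions} \cite{LMR,BE}. Let $|\lambda_j|<1$ for $1\le j\le m$, and let $F(z)=p(z)/\prod_{j=1}^m(1-\lambda_jz)$, where $p$ is a polynomial of degree at most $m$. Then
\begin{equation}\label{bernstein}
|F'(z)|\le\sum_{j=1}^m\frac{1-|\lambda_j|^2}{|1-\lambda_jz|^2}\ \max_{|\zeta|=1}|F(\zeta)|\qquad(|z|=1).
\end{equation}
The case in which some $\lambda_j$ vanish follows by continuity. Each term of the sum is a Poisson kernel, and has integral $2\pi$ around the circle.

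\emph{The Markov chain tree theorem} \cite{AT}. The stationary probability of $x$ in an irreducible chain is proportional to the sum, over spanning trees directed towards $x$, of the product of the $N-1$ transition probabilities on the tree.

\section{Accumulated variation along a Markov chain}
In this appendix $P$ is a stochastic matrix with positive entries and stationary distribution $\mu$. For $g:V\to\mathbb C$ put $Pg(x)=\sum_yP(x,y)g(y)$ and
\begin{equation}
\|g\|=\sum_x\mu(x)|g(x)|,\qquad
\mathcal D_P(g)=\sum_{x,y}\mu(x)P(x,y)\,|g(y)-Pg(x)| .
\end{equation}
The functional $\mathcal D_P$ is a seminorm that vanishes on constants. Every stochastic matrix $R$ with $\mu R=\mu$ is a contraction for $\|\cdot\|$. Its time reversal $R^*(y,x)=\mu(x)R(x,y)/\mu(y)$ is also stochastic and preserves $\mu$.

\begin{theorem}[Accumulated Variation]\label{thm:flux}
For every $g:V\to\mathbb C$,
\[
\sum_{r\ge0}\mathcal D_P(P^rg)\le\Lambda_0\|g\|,\qquad\text{where }\Lambda_0=1280\pi(N-1)N^2 .
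\]
\end{theorem}

\subsection{Three lemmas}
The first lemma applies Jensen's inequality to $|g-a|$, in the manner of Tanaka's formula for local time. Only $N$ values of $a$ are needed.

\begin{lemma}\label{lem:level}
If $R$ is a finite convex combination of $P,P^2,P^3,\dots$, then $\mathcal D_P(g)\le N\|g-Rg\|$.
\end{lemma}
\emph{Proof.} For $a\in\mathbb C$ let
\[
J_x(a)=\sum_yP(x,y)|g(y)-a|-|Pg(x)-a|\ \ge0 .
\]
We can write $R=R'P$ with $R'$ stochastic and $\mu R'=\mu$, so $\|Rg-a\|\le\|Pg-a\|$. By stationarity, for each $x$ and $a$,
\[
\mu(x)J_x(a)\le\sum_{x'}\mu(x')J_{x'}(a)=\|g-a\|-\|Pg-a\|\le\|g-a\|-\|Rg-a\|\le\|g-Rg\| .
\]
Take $a=Pg(x)$ and sum over $x$. The left side becomes $\mathcal D_P(g)$.\done

The second lemma says that a polygon with $N$ vertices cannot be almost invariant under a small rotation. It is a quantitative form of the invariant polygon argument of Dmitriev and Dynkin \cite{DD}.

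\begin{lemma}\label{lem:rot}
If $R$ is stochastic, $\mu R=\mu$, and $\beta$ is real with $|\beta|\le1/N$, then
$|\beta|\,\|g\|\le200N\,\|Rg-e^{\ii\beta}g\|$.
\end{lemma}
\emph{Proof.} The case $\beta=0$ is trivial, and by conjugation we may take $\beta>0$. We first prove the inequality in the maximum norm, for any stochastic $R$. Multiply $g\neq0$ by a scalar so that $\max|g|=1$ and $g$ takes the value $1$. Put
\[
\delta=\max_x|Rg(x)-e^{\ii\beta}g(x)|,\qquad h(\alpha)=\max_x\operatorname{Re}\big(e^{\ii\alpha}g(x)\big).
\]
Each $Rg(x)$ is an average of values of $g$, so $h(\alpha+\beta)-h(\alpha)\le\delta$. This difference has integral zero over a period, and hence
\begin{equation}\label{hup}
\int_0^{2\pi}|h(\alpha+\beta)-h(\alpha)|\,d\alpha\le4\pi\delta .
\end{equation}

On $[-\pi/3,\pi/3]$ we have $h(\alpha)\ge\cos\alpha\ge1/2$, and $h(\alpha)/\cos\alpha$ is a maximum of $N$ affine functions of $\tan\alpha$. This range therefore splits into at most $N$ intervals, of lengths $\gamma_j$, on which $h(\alpha)=r_j\cos(\alpha+\alpha_j)$ with $r_j\ge1/2$. When $\alpha$ and $\alpha+\beta$ both lie in the $j$th interval,
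\[
|h(\alpha+\beta)-h(\alpha)|=2r_j\sin(\beta/2)\,|\sin(\alpha+\alpha_j+\beta/2)|\ge\frac\beta\pi\,|\sin(\alpha+\alpha_j+\beta/2)| .
\]
Such $\alpha$ fill an interval of length $l_j=\max(\gamma_j-\beta,0)$, and $\sum_jl_j\ge2\pi/3-N\beta\ge1$. The integral of $|\sin|$ over any interval of length $l\le2\pi/3$ is at least $2(1-\cos(l/2))\ge l^2/5$. By the Cauchy--Schwarz inequality, the left side of \eqref{hup} is at least
\[
\frac{\beta}{5\pi}\sum_jl_j^2\ge\frac{\beta}{5\pi N}.
\]
Thus $\beta\le20\pi^2N\delta\le200N\delta$.

Applied to $R^*$, this shows that $R^*-e^{\ii\beta}$ has an inverse whose operator norm, for the maximum norm, is at most $200N/\beta$. Under the bilinear pairing $\sum_x\mu(x)f(x)g(x)$, the adjoint of this inverse is $(R-e^{\ii\beta})^{-1}$, and the norm dual to the maximum norm is $\|\cdot\|$. The lemma follows.\done

We now pass to arbitrary frequencies. Farey neighbours enter here, as they do in Karpelevich's description of the eigenvalues of stochastic matrices \cite{Karp,VG}. We use them to find two lags whose phase errors have opposite signs.

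\begin{lemma}\label{lem:freq}
If $|\omega|=1$, then $\mathcal D_P(g)\le640N^2\|Pg-\omega g\|$.
\end{lemma}
\emph{Proof.} Let $\delta=\|Pg-\omega g\|$. By telescoping, $\|P^qg-\omega^qg\|\le q\delta$ for all $q\ge1$. Write $\omega=e^{2\pi\ii\xi}$ with $0\le\xi<1$, and take consecutive Farey fractions $a_1/q_1\le\xi<a_2/q_2$ with $Q=7N$. The numbers $\beta_1=2\pi(q_1\xi-a_1)$ and $\beta_2=2\pi(a_2-q_2\xi)$ are non-negative, and
\[
\omega^{q_1}=e^{\ii\beta_1},\qquad\omega^{q_2}=e^{-\ii\beta_2},\qquad q_2\beta_1+q_1\beta_2=2\pi .
\]
If $\beta_1\le\beta_2$, then $\beta_1\le2\pi/(q_1+q_2)<1/N$, and Lemma \ref{lem:rot} for $P^{q_1}$ gives $\beta_1\|g\|\le200Nq_1\delta$. Since $q_1\beta_2\le2\pi$, we obtain
\begin{equation}\label{bb}
\beta_1\beta_2\|g\|\le400\pi N\delta .
\end{equation}
If $\beta_2<\beta_1$, the same argument with $P^{q_2}$ and the angle $-\beta_2$ gives \eqref{bb}.

Now let $R=(\beta_2P^{q_1}+\beta_1P^{q_2})/(\beta_1+\beta_2)$. With these weights the first order phase errors cancel, and $|e^{\ii\beta}-1-\ii\beta|\le\beta^2/2$ yields
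\[
\left|\frac{\beta_2e^{\ii\beta_1}+\beta_1e^{-\ii\beta_2}}{\beta_1+\beta_2}-1\right|\le\frac{\beta_1\beta_2}{2}.
\]
Hence $\|Rg-g\|\le7N\delta+\frac12\beta_1\beta_2\|g\|\le(7+200\pi)N\delta\le640N\delta$. Lemma \ref{lem:level} completes the proof.\done

\subsection{Proof of Theorem \ref{thm:flux}}
We convert Lemma \ref{lem:freq} into a sum over time at the cost of a factor of order $N$. Conversions of this kind are familiar from control theory \cite{BD} and the Kreiss matrix theorem \cite{Spijker}. The pointwise form of \eqref{bernstein} lets us treat all edges at once.

Let $g_0=g-\sum_x\mu(x)g(x)$, so that $\|g_0\|\le2\|g\|$. The functions of $\mu$-mean zero form a $P$-invariant space of dimension $N-1$. Since $P$ is positive, its eigenvalues $\lambda_1,\dots,\lambda_{N-1}$ on this space have modulus less than one. For $|z|\le1$ define $f_z=\sum_{r\ge0}z^rP^rg_0$ and
\[
H_{xy}(z)=z\big(f_z(y)-Pf_z(x)\big)=\sum_{r\ge0}z^{r+1}\big(P^rg(y)-P^{r+1}g(x)\big).
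\]
By Cramer's rule on the mean zero space, each $H_{xy}$ is a polynomial of degree at most $N-1$ divided by $\prod_j(1-\lambda_jz)$. For $|z|=1$ we have $Pf_z-\bar zf_z=-\bar zg_0$, so Lemma \ref{lem:freq} gives
\[
\sum_{x,y}\mu(x)P(x,y)|H_{xy}(z)|=\mathcal D_P(f_z)\le1280N^2\|g\| .
\]
Fix $z$ on the circle, and choose numbers $\varepsilon_{xy}$ of modulus one with $\varepsilon_{xy}H'_{xy}(z)=|H'_{xy}(z)|$. Applying \eqref{bernstein} to $\sum_{x,y}\mu(x)P(x,y)\varepsilon_{xy}H_{xy}$, we find
\[
\sum_{x,y}\mu(x)P(x,y)|H'_{xy}(z)|\le1280N^2\|g\|\sum_{j=1}^{N-1}\frac{1-|\lambda_j|^2}{|1-\lambda_jz|^2}.
\]
Finally apply \eqref{hardy} to each $H'_{xy}$ and sum:
\[
\sum_{r\ge0}\mathcal D_P(P^rg)\le\frac12\int_0^{2\pi}\sum_{x,y}\mu(x)P(x,y)|H'_{xy}(e^{\ii\alpha})|\,d\alpha\le1280\pi(N-1)N^2\|g\| .
\]
This is the stated bound.\done

\section{Proof of the moving target principle}
Let $P$ be any stochastic matrix on $V$, and let $Y$ be a chain with matrix $P$ started at $y_0$. Let $s:V\times V\to[-1,1]$ satisfy $\sum_yP(x,y)s(x,y)=0$ for every $x$, and put
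\[
S_t=\sum_{0\le r<t}s(Y_r,Y_{r+1}).
\]
Thus $S_t$ is the score of the path when $\log P(x,y)$ changes at rate $s(x,y)$.

\begin{theorem}[Moving Target Principle]\label{thm:target}
Let $B_1,\dots,B_n\subseteq V$ with $B_n=V$, and let $\sigma=\min\{t\ge1:Y_t\in B_t\}$. For every real function $f$ on $\{(t,y):y\in B_t\}$,
\[
\big|\E[S_\sigma f(\sigma,Y_\sigma)]\big|\le10^5N^4\,\big(\E f(\sigma,Y_\sigma)^2\big)^{1/2}.
\]
\end{theorem}
Taking $f=\E[S_\sigma|\sigma,Y_\sigma]$, which is the score of $(\sigma,Y_\sigma)$, gives \eqref{fisher}.

\subsection{Proof}
We abbreviate $f(\sigma,Y_\sigma)$ to $f$ inside expectations.

\emph{Step 1: reduction to positive matrices.} For fixed targets and fixed $f$, both sides are continuous functions of the numbers $P(x,y)$ and $P(x,y)s(x,y)$. For $0<\eta<1$ put $P_\eta(x,y)=(1-\eta)P(x,y)+\eta/N$ and $s_\eta(x,y)=(1-\eta)P(x,y)s(x,y)/P_\eta(x,y)$. This pair satisfies the hypotheses, and its entries $P_\eta$ and $P_\eta s_\eta$ tend to those of $P$ and $Ps$ as $\eta\to0$. We may therefore assume that $P$ is positive, and use the notation of Appendix B.

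\emph{Step 2: reversal of the perturbation.} Let $\mu_\theta$ be the stationary distribution of the matrix with entries $P(x,y)(1+\theta s(x,y))$, and let $a(x)=\partial_\theta\log\mu_\theta(x)$ at $\theta=0$. In the tree theorem each product, and hence each sum of products, has logarithmic derivative in $[-(N-1),N-1]$. It follows that $|a(x)-a(y)|\le2(N-1)$, an infinitesimal form of O'Cinneide's bound \cite{OC}. Define $s^*(y,x)=s(x,y)+a(x)-a(y)$. Then
\begin{equation}\label{sstar}
|s^*|\le2N,\qquad\sum_xP^*(y,x)s^*(y,x)=0,
\end{equation}
where the identity is the derivative of the stationarity equation. By telescoping,
\begin{equation}\label{tele}
S_\sigma=a(Y_\sigma)-a(y_0)+\sum_{0\le t<\sigma}s^*(Y_{t+1},Y_t).
\end{equation}

\emph{Step 3: the surviving density.} Put
\[
\rho_t(y)=\frac{\Prob(\sigma>t,\,Y_t=y)}{\mu(y)},\qquad\kappa_t(y)=\frac{\Prob(\sigma=t,\,Y_t=y)}{\mu(y)} .
\]
Then $\kappa_{t+1}=\mathbf 1_{B_{t+1}}P^*\rho_t$ and $\rho_{t+1}=P^*\rho_t-\kappa_{t+1}$, so that
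\[
\rho_t=(P^*)^t\rho_0-\sum_{r=1}^t(P^*)^{t-r}\kappa_r .
\]
Here $\|\rho_0\|=1$ and $\sum_r\|\kappa_r\|=1$. Theorem \ref{thm:flux} for $P^*$, applied to $\rho_0$ and to each $\kappa_r$, gives
\begin{equation}\label{rhoflux}
\sum_{t=0}^{n-1}\mathcal D_{P^*}(\rho_t)\le2\Lambda_0 .
\end{equation}

\emph{Step 4: payoffs whose expected value is bounded before the hit.} Let $f\ge0$ and $B_0=\emptyset$. Define $u_t$ backwards in time by $u_t(y)=f(t,y)$ for $y\in B_t$, and $u_t(y)=Pu_{t+1}(y)$ otherwise. For $t\le\sigma$, the value $u_t(Y_t)$ is the conditional expectation of $f$ given the path up to time $t$. We claim that
\begin{equation}\label{bounded}
|\E[S_\sigma f]|\le\Lambda_1M,\qquad\Lambda_1=4N(1+\Lambda_0)\le16100N^4,
\end{equation}
provided that $\E f\le M$ and that $u_t(y)\le M$ whenever $t\ge1$ and $y\notin B_t$. The function $f$ itself may exceed $M$.

The first two terms of \eqref{tele} contribute at most $2N\E f\le2NM$ to $|\E[S_\sigma f]|$. The term of index $t$ contributes
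\[
\E\big[\mathbf 1_{\sigma>t}\,s^*(Y_{t+1},Y_t)\,u_{t+1}(Y_{t+1})\big]
=\sum_y\mu(y)u_{t+1}(y)\sum_xP^*(y,x)s^*(y,x)\rho_t(x).
\]
For $y\in B_{t+1}$ the inner sum has modulus at most $2N\kappa_{t+1}(y)$. Summed over all such $y$ and all $t$, these terms contribute at most $2N\E f\le2NM$. For $y\notin B_{t+1}$ we use \eqref{sstar} to replace $\rho_t(x)$ by $\rho_t(x)-P^*\rho_t(y)$. The sum over these $y$ then has modulus at most $2NM\,\mathcal D_{P^*}(\rho_t)$, and by \eqref{rhoflux} its total over $t$ is at most $4NM\Lambda_0$. This proves \eqref{bounded}.

\emph{Step 5: general payoffs.} We use the standard device of stopping a martingale at dyadic levels. If $\E f^2=0$ there is nothing to prove. Suppose that $f\ge0$ and $\E f^2=1$. For $j\ge1$ and $t\ge1$ put
\[
B^j_t=B_t\cup\{y:u_t(y)>2^j\},\qquad\sigma_j=\min\{t\ge1:Y_t\in B^j_t\},
\]
and let $\sigma_0=0$. The times $\sigma_j$ are non-decreasing and equal $\sigma$ for large $j$. Write $U_j=u_{\sigma_j}(Y_{\sigma_j})$. This is the conditional expectation of $f$ at time $\sigma_j$, so $\E U_j^2\le1$ and
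\[
\E[S_\sigma f]=\sum_{j\ge1}\E\big[(S_{\sigma_j}-S_{\sigma_{j-1}})\,U_j\big].
\]
The $j$th integrand vanishes outside the event $E_j=\{\sigma_{j-1}<\sigma_j\}$, which is determined by the path up to time $\sigma_{j-1}$. For $j\ge2$ we have $2^{j-1}<U_{j-1}\le2^j$ on $E_j$, so $\Prob(E_j)\le4^{1-j}$. For $j=1$ this probability bound is trivial, and $U_0=\E f\le1$.

On $E_j$, restart the chain at time $\sigma_{j-1}$ with targets $B^j_t$ for $t>\sigma_{j-1}$ and payoff $u_t(y)$. Because $B_t\subseteq B^j_t$, the backward recursion for this problem reproduces $u$. Its expected payoff is $U_{j-1}\le2^j$, and $u\le2^j$ off its targets. Thus \eqref{bounded} applies conditionally with $M=2^j$, and
\[
|\E[S_\sigma f]|\le\Lambda_1\sum_{j\ge1}2^j\,4^{1-j}=4\Lambda_1 .
\]
For a signed $f$ we treat the positive and negative parts separately, which costs a factor $\sqrt2$. Since $4\sqrt2\,\Lambda_1\le10^5N^4$, the theorem follows.\done

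\section{Proof of the uniform convergence principle}
\begin{theorem}[Uniform Convergence Principle]\label{thm:upper}
Let $W$ and $W'$ be weighted networks on $N$ vertices with a common topology, let $K\subseteq V$ have $k\ge1$ elements, and let $n\ge1$. Let $\nu$ and $\nu'$ be the laws of $(\Phi_n(x))_{x\in K}$ on the two networks. Then
\[
\sqrt{D_{JS}(\nu,\nu')}\le\Big(\sum_{\xi\in V^K}\big(\sqrt{\nu(\xi)}-\sqrt{\nu'(\xi)}\big)^2\Big)^{1/2}\le10^5\,kN^4\,d(W,W').
\]
Consequently $L(N,k)\le10^5kN^4$.
\end{theorem}

\subsection{Proof}
The last assertion follows from \eqref{signal}, on choosing $K$ to contain the support of the ISD. The first inequality follows from $\log t\le t-1$, which gives
\[
D_{JS}(\nu,\nu')\le\frac12\sum_\xi\frac{(\nu(\xi)-\nu'(\xi))^2}{\nu(\xi)+\nu'(\xi)}\le\sum_\xi\big(\sqrt{\nu(\xi)}-\sqrt{\nu'(\xi)}\big)^2 .
\]

\emph{Step 1: interpolation.} Write $d=d(W,W')$, which we may assume positive. For $0\le\theta\le1$ let $P_\theta$ be the stochastic matrix of the network with weights $w_{xy}^{1-\theta}(w'_{xy})^\theta$ on the common edges, and let $\nu_\theta$ be the corresponding law. Its support does not depend on $\theta$. With sums taken over this support,
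\begin{equation}\label{hell}
\Big(\sum_\xi\big(\sqrt{\nu_1(\xi)}-\sqrt{\nu_0(\xi)}\big)^2\Big)^{1/2}\le\frac12\int_0^1\sqrt{I_\theta}\,d\theta,\qquad I_\theta=\sum_\xi\frac{(\partial_\theta\nu_\theta(\xi))^2}{\nu_\theta(\xi)} .
\end{equation}
Fix $\theta$. On the edges put
\[
s(x,y)=\partial_\theta\log P_\theta(x,y)=\log\frac{w'_{xy}}{w_{xy}}-\sum_{y'\in\mathcal N_x}P_\theta(x,y')\log\frac{w'_{xy'}}{w_{xy'}},
\]
and put $s=0$ elsewhere. Then $|s|\le d$ and $\sum_yP_\theta(x,y)s(x,y)=0$.

\emph{Step 2: decomposition into clusters.} Let $\Pi_t$ be the partition of $K$ according to the value of $\Phi_t$, with $\Phi_0$ the identity. For a block $C\in\Pi_t$, write $\Phi_r(C)$ for the common position of its members at a time $r\ge t$. Distinct blocks move independently, so a possible trajectory has probability $\prod_{t<n}\prod_{C\in\Pi_t}P_\theta(\Phi_t(C),\Phi_{t+1}(C))$. For any real function $F$ of the final positions it follows that
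\begin{equation}\label{score}
\sum_\xi F(\xi)\,\partial_\theta\nu_\theta(\xi)=\sum_{\emptyset\ne C\subseteq K}\E[S^CF],\qquad
S^C=\sum_{t<n:\ C\in\Pi_t}s\big(\Phi_t(C),\Phi_{t+1}(C)\big).
\end{equation}
Let $A_C$ be the event that $C\in\Pi_t$ for some $t<n$. There are $k$ blocks at first, and each new block is created by a merger that lowers their number. Hence
\begin{equation}\label{count}
\sum_C\mathbf 1_{A_C}\le2k-1 .
\end{equation}

\emph{Step 3: one cluster.} Fix $C$. On $A_C$ let $T$ be the first time at which $C$ is a block, and condition on the trajectory up to this stopping time. The rest of the trajectory can be generated as follows. First run the coalescing walkers of $K\setminus C$ by themselves up to time $n$. Let $B_t$ be the set they occupy for $T<t<n$, and let $B_n=V$. Next run an independent chain $Y$ with matrix $P_\theta$ from $Y_T=\Phi_T(C)$, and let $\sigma$ be the first $t>T$ with $Y_t\in B_t$. The block $C$ follows $Y$ until time $\sigma$. If $\sigma<n$, it then follows the walkers it has met.

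This construction has the transition probabilities of the model. Indeed, at times $T\le t<\sigma$ the block $C$ is alone at its vertex and its next step is independent of the others, and afterwards it moves with the block it has joined. Moreover, among times $t<n$, the set $C$ is a block exactly when $T\le t<\sigma$.

Let $\mathcal G$ consist of the trajectory up to time $T$ together with the whole paths of the walkers of $K\setminus C$. Given $\mathcal G$, the targets are fixed, $Y$ is a Markov chain, $S^C=\sum_{T\le t<\sigma}s(Y_t,Y_{t+1})$, and $F$ is a function of $(\sigma,Y_\sigma)$. Theorem \ref{thm:target}, applied to $s/d$, gives
\[
|\E[S^CF\,|\,\mathcal G]|\le10^5N^4d\ \E[F^2\,|\,\mathcal G]^{1/2}\qquad\text{on }A_C .
\]
Since $S^C=0$ off $A_C$, the Cauchy--Schwarz inequality yields
\[
|\E[S^CF]|\le10^5N^4d\ \Prob(A_C)^{1/2}\,\E[\mathbf 1_{A_C}F^2]^{1/2}.
\]

\emph{Step 4: summation.} By the Cauchy--Schwarz inequality over $C$ and by \eqref{count},
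\[
\sum_C|\E[S^CF]|\le10^5N^4d\,(2k-1)\,(\E F^2)^{1/2}.
\]
Take $F=\partial_\theta\log\nu_\theta$ on the support and $F=0$ elsewhere. Both $\E F^2$ and the left side of \eqref{score} then equal $I_\theta$, so $\sqrt{I_\theta}\le10^5(2k-1)N^4d$. Substituting in \eqref{hell} proves the theorem.\done

For short paths an elementary estimate is better. The sum $\sum_CS^C$ consists of at most $nk$ orthogonal terms, each of conditional variance at most $d^2/4$. Hence $I_\theta\le nkd^2/4$, and the constant in Theorem \ref{thm:upper} may be replaced by $\min\{\sqrt{nk}/4,\ 10^5kN^4\}$.

\section{Proof of the lower bound}
\begin{theorem}[Polynomial Amplification]\label{thm:lower}
If $N\ge20$ and $1\le k\le N$, then $L(N,k)\ge10^{-5}\sqrt k\,N^2$.
\end{theorem}

\subsection{Proof}
\emph{Step 1: the network.} Let $q=\lfloor N/5\rfloor$, $m=q-2$ and $\ell=\min(k,q)$. Then $q\ge4$, $q\ge N/6$ and $\ell\ge k/6$. Take three directed cycles with unit weights, indexed by $j\in\mathbb Z_q$ and directed from $j$ to $j+1$: a reservoir $(r_j)$, a main cycle $(c_j)$ and a sink $(z_j)$. Add two tracks with vertices $v_1^\pm,\dots,v_m^\pm$, and leave the remaining vertices isolated. For $\theta\in\mathbb R$ and $\eta>0$, the network $W_{\theta,\eta}$ has the following further edges:
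\begin{itemize}
\item $r_{q-1}\to c_0$, of weight $\eta$;
\item $c_0\to z_1$, of weight $b=2^{1-m}(1-\cos(2\pi/q))$;
\item $c_0\to v_1^\pm$, and $v_j^\pm\to c_{j+1}$ for $1\le j\le m$, all of weight $1$;
\item $v_j^\pm\to v_{j+1}^\pm$ for $1\le j<m$, of weight $e^{\pm\theta}$;
\item the slip edges $v_m^+\to c_0$, of weight $e^{\theta}$, and $v_m^-\to c_{q-2}$, of weight $e^{-\theta}$.
\end{itemize}
Then $d(W_{0,\eta},W_{\theta,\eta})=|\theta|$. Place the signals $1,2,\dots,2^{\ell-1}$ at $r_0,\dots,r_{\ell-1}$. By uniqueness of binary expansions, $\vec X_n$ determines the position of each of these $\ell$ walkers.

Every edge that a walker can use raises the subscript by one modulo $q$, except the two slip edges, which raise it by two and by zero. Define the \emph{offset} of a walker at time $n$ as its current subscript, minus its initial subscript, minus $n$, modulo $q$. The offset changes only on the slip edges, by $+1$ and $-1$ respectively. Each walker reaches the sink almost surely, and its offset then keeps a final value $\Theta\in\mathbb Z_q$.

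\emph{Step 2: one walker.} A walker leaving $c_0$ either returns to it, having made at most one slip, or enters the sink. The probabilities of a forward slip, a backward slip and entry to the sink are in the ratio $a_+:a_-:b$, where
\[
a_\pm=\left(\frac{e^{\pm\theta}}{1+e^{\pm\theta}}\right)^m .
\]
The law $\chi_\theta$ of $\Theta$ is thus positive on $\mathbb Z_q$, smooth in $\theta$, and independent of $\eta$ and of the starting vertex. With $\zeta=e^{2\pi\ii/q}$, conditioning on the first of these three events gives
\[
\E\zeta^\Theta=\frac{b}{b+a_+(1-\zeta)+a_-(1-\zeta^{-1})}.
\]
At $\theta=0$ we have $a_\pm=2^{-m}$ and $\partial_\theta a_\pm=\pm m2^{-m-1}$. The denominator is then $2b$, and its derivative is $-\ii m2^{-m}\sin(2\pi/q)$. Therefore
\[
\partial_\theta\,\E\sin\frac{2\pi\Theta}{q}\bigg|_{\theta=0}=\frac{m2^{-m}\sin(2\pi/q)}{4b}=\frac m8\cot\frac\pi q\ge\frac{q^2}{64},
\]
where we used $m\ge q/2$ and $\cot(\pi/q)\ge q/4$. By the Cauchy--Schwarz inequality, the Fisher information $I$ of $\chi_\theta$ at $\theta=0$ satisfies $\sqrt I\ge q^2/64$.

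\emph{Step 3: many walkers.} Consider $\ell$ independent walkers with the same starting vertices. They cannot meet in the reservoir, and a meeting in the sink has no effect because motion there is deterministic. They can therefore be coupled to agree with the coalescing walkers, unless two of them are outside both the reservoir and the sink at the same time.

Let $T_i$ be the time at which walker $i$ first reaches $c_0$, and let $G_i$ be the further time it needs to reach the sink. These $2\ell$ variables are independent. Each value of $T_i$ has probability at most $\eta$, and $G_i$ is almost surely finite, with a law that does not depend on $\eta$. Hence, for $i\ne j$,
\[
\Prob(T_i\le T_j\le T_i+G_i)\le\E\min\{1,\eta(G_i+1)\}\longrightarrow0\qquad(\eta\to0).
\]
If we let $n\to\infty$ and then $\eta\to0$, the joint law of the offsets of the coalescing walkers therefore tends to $\chi_\theta^{\otimes\ell}$.

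\emph{Step 4: conclusion.} The offsets at time $n$ are a function of $\vec X_n$, and $D_{JS}$ is continuous on laws over a finite set. Passing to the limit in \eqref{defL} gives
\[
D_{JS}\big(\chi_0^{\otimes\ell},\chi_\theta^{\otimes\ell}\big)\le L(N,k)^2\,\theta^2\qquad\text{for every }\theta .
\]
Fisher information is additive over products, so by Taylor's theorem the left side is $\ell I\theta^2/8+o(\theta^2)$. Letting $\theta\to0$, we obtain
\[
L(N,k)\ge\sqrt{\frac\ell8}\;\frac{q^2}{64}\ge\frac{\sqrt k\,N^2}{2304\sqrt{48}}\ge10^{-5}\sqrt k\,N^2 ,
\]
as claimed.\done

\end{document}
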